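# Equations over Finite Languages Define All Recursively Enumerable Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Makanin's theorem, it is decidable whether a system of word equations has a solution. Much less is known when words are replaced by finite sets of words. In this paper we consider finite systems of equations whose constants and unknowns are nonempty finite languages and whose only operation is concatenation. We prove that, over every alphabet with at least two letters, the relations definable by such systems are exactly the recursively enumerable ones. The letters and one further fixed language suffice as constants. In particular, solvability is undecidable, and over three letters it is undecidable for a single equation. The main step is a definition of union in terms of concatenation alone.

## 1. Introduction

Many properties of words can be stated as equations, such as

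$$xy=yx \qquad\text{or}\qquad xz=zy,$$

which express commutation and conjugacy. Makanin [18] proved that solvability of finite systems of such equations, with constants, is decidable. Their expressive power is also known to be limited. For instance, they cannot say that two words have the same length [3, 15].

The same equations make sense for nonempty finite languages under the product $XY=\{xy : x\in X,\ y\in Y\}$. These languages form the *finitary power monoid* of the free monoid [22]. Extending the theory of words to this monoid is a long-standing line of research, surveyed by Karhumäki [13]. The difficulty is that the product is not cancellative, and even commutation and conjugacy become hard to analyze [4, 16].

However, to our knowledge, the counterpart of Makanin's problem has remained open: *can one decide whether a finite system of equations has a solution in this monoid?* The undecidability results we know for it concern infinite families of equalities [14, 17]. Other results on language equations use further operations or infinite languages [12, 16, 20].

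In this paper we answer the question negatively by determining the expressive power of these equations exactly. Call a relation *Diophantine* if it is a projection of the solution set of a finite system. For every alphabet with at least two letters we prove the following.

1. Inclusion and union of nonempty finite languages are Diophantine (Theorem 3.9).
2. A relation on nonempty finite languages is Diophantine if and only if it is recursively enumerable (Theorem 4.6). This is the analogue of the Davis–Putnam–Robinson–Matiyasevich theorem [19]. The arguments of the relation are not encoded, and no letters are added to the alphabet.
3. Solvability is undecidable, even for one fixed system with a word as parameter. With three letters, one equation suffices (Theorem 5.2).

Only one constant other than the letters is needed. Result (2) fails if this constant is dropped, if the alphabet has one letter, or if the empty language is admitted as a value.

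Section 2 fixes the language of formulas. Section 3 defines union, and Section 4 derives the characterization. Section 5 gives its consequences and limits. Earlier work is discussed in Section 6, and Section 7 concludes. Proofs that are omitted or sketched in the main text are given in full in Appendix A.

## 2. Syntax and Semantics

Unless stated otherwise, $\Sigma$ is a finite alphabet containing two distinct letters $a$ and $b$. We write $\mathcal M_\Sigma$, or just $\mathcal M$, for the monoid of nonempty finite subsets of $\Sigma^*$.

### 2.1 Formulas

**Definition 2.1 (Formulas).** A *term* is a finite product of unknowns and constants from $\mathcal M$. An *equation* is an equality of two terms, and a *system* is a finite conjunction of equations. A *formula* is a system in which some unknowns are existentially quantified.

**Definition 2.2 (Diophantine relations).** Unknowns range over $\mathcal M$. A relation $\rho\subseteq\mathcal M^k$ is *Diophantine* if it is the set of tuples satisfying some formula with $k$ free unknowns.

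Up to renaming bound unknowns, formulas are closed under conjunction, existential quantification and substitution of terms. A finite language is given by listing its words, so it makes sense to call a relation on $\mathcal M$ recursively enumerable (r.e.).

**Remark 2.3 (Notation).** We identify a word $w$ with $\{w\}$. We write $\varepsilon$ for the empty word, $1$ for $\{\varepsilon\}$, $+$ for union, and $\Sigma^{\le n}$ for the set of words of length at most $n$. In the formulas of Section 3, the symbol $+$ occurs only inside constants.

Two words are *comparable* if one is a prefix of the other. Two prefixes of the same word are comparable. Hence, if $v$ is comparable with $w$, so is every prefix of $v$.

Order words by length, and lexicographically within each length. This order is preserved by multiplication on either side, so

$$\min(XY)=\min(X)\min(Y). \tag{1}$$

**Example 2.4.** We have $(1+a)(1+a^2)=(1+a)(1+a+a^2)$. Thus a factor can hide the difference between two languages. We will use large factors to hide everything except the property being tested.

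### 2.2 Markers and commutation

Since no spare letter is available as a separator, we use the words $a^nb$ with $n\ge1$, which we call *markers*. The marker $a^nb$ is not a factor of any word in $\Sigma^{\le n}$.

**Lemma 2.5 (Markers).** *Let $m$ be a marker that is not a factor of any of $x_1,\dots,x_r$. Then the only occurrences of $m$ in $mx_1mx_2\cdots mx_r$ are the $r$ displayed ones. In particular, this word determines $x_1,\dots,x_r$.*

The next lemma collects elementary cases of the theory of commutation with codes developed by Ratoandromanana [21].

**Lemma 2.6 (Commutation).** *Let $W\in\mathcal M$.*

- (a) *If $Wa=aW$, then $W\subseteq a^*$.*
- (b) *If $W\Sigma=\Sigma W$, then $W$ is a union of powers of $\Sigma$.*
- (c) *Let $m=a^nb$ be a marker and $\emptyset\ne X\subseteq\Sigma^{\le n}$. If $W\cdot mX=mX\cdot W$, then $W$ is a union of powers of $mX$.*

## 3. Defining Union by Concatenation

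In this section we build a sequence of formulas ending with a definition of union. For most of them we prove a *soundness* property, which holds whenever the formula does, and a *completeness* property, which gives a sufficient condition for it to hold. The two conditions need not coincide until the last step.

### 3.1 The empty word and prefixes

Let $F=\Sigma^{\le2}$ and $F_c=c+\Sigma^2$ for $c\in\{a,b\}$. Define

$$\begin{aligned}
\mathsf{eps}(X)&\triangleq \exists Q\ \bigwedge_{c\in\{a,b\}} Q\,F\,X\,F_c\,Q=Q\,F_c\,X\,F\,Q,\\
\mathsf{pre}(G,R)&\triangleq \exists Q,H\ \big(\mathsf{eps}(Q)\wedge Q\,G\,R=R\,H\big).
\end{aligned}$$

**Lemma 3.1 (Empty word).** *$\mathsf{eps}(X)$ holds if and only if $\varepsilon\in X$.*

*Proof (sketch).* The equations force $\min X$ to commute with both $a$ and $b$. If $\varepsilon\in X$, a large $Q$ hides all other differences between their two sides. ∎

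**Lemma 3.2 (Prefixes).**

- (a) *If $\mathsf{pre}(G,R)$ holds, then $GR\subseteq R\Sigma^*$.*
- (b) *If $\varepsilon\in G\subseteq 1+R\Sigma^*$, then $\mathsf{pre}(G,R)$ holds.*

### 3.2 Coverings and certificates

To test whether every word of $R$ has a prefix in $R'$, we would like to use $\mathsf{pre}(1+R,R')$. But $1+R$ is not a term. We replace it by an unknown $W$ that commutes with $R$. Languages commuting with a finite language can be very complicated [16], but it turns out that only the solution $W=1$ must be excluded.

**Definition 3.3 (Certificates).** A *certificate* is a formula $\nu(W)$ that is false for $W=1$. For a certificate $\nu$, let

$$\mathsf{cov}_\nu(R,R')\triangleq\exists W\ \big(\nu(W)\wedge WR=RW\wedge\mathsf{pre}(W,R')\big).$$

**Lemma 3.4 (Coverings).** *Let $\nu$ be a certificate.*

- (a) *If $\mathsf{cov}_\nu(R,R')$ holds, then every word of $R$ is comparable with some word of $R'$.*
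- (b) *If $R\subseteq R'\Sigma^*$ and $\nu(1+R)$ holds, then $\mathsf{cov}_\nu(R,R')$ holds.*

Soundness does not depend on the certificate. We can therefore start with a certificate accepting few languages and use it to build one accepting more. We construct three certificates $\nu_0,\nu_1,\nu_2$, and abbreviate the subscript $\nu_i$ to $i$. The first two are

$$\begin{aligned}
\nu_0(W)&\triangleq \mathsf{pre}(1+b^6a,\ Wa),\\
\nu_1(W)&\triangleq \exists P\ \big(Pa=aP\wedge\mathsf{cov}_0((1+a)Pb^6,\ PWb)\big).
\end{aligned}$$

**Lemma 3.5 (First certificates).** *Both $\nu_0$ and $\nu_1$ are certificates. If $b^6\in W$, then $\nu_0(W)$ holds. If $W$ contains $\varepsilon$ and a word $a^nb^j$ with $n\ge1$ and $j\le5$, then $\nu_1(W)$ holds.*

Consequently, $\mathsf{cov}_1(R,R')$ holds whenever $R\subseteq R'\Sigma^*$ and $R$ contains such a word $a^nb^j$.

### 3.3 Long markers

The next formula produces a word $a^n$ together with a language whose words are guaranteed to have length at most $n$. Let $\Sigma'=\Sigma\setminus\{a\}$. Let $\mathsf{mark}(A,S)$ state that there exist $A',P,D,W$ satisfying:

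$$A=aA',\qquad Aa=aA,\qquad Pa=aP,\qquad S\Sigma=\Sigma S, \tag{2}$$

$$W\cdot aDabb=aDabb\cdot W,\qquad \mathsf{cov}_1(Db^4,\ PWbb), \tag{3}$$

$$\mathsf{cov}_1(AbPbb,\ Dbb),\qquad \mathsf{cov}_1(Ab,\ Pb),\qquad \mathsf{cov}_1(Sb,\ P\Sigma'). \tag{4}$$

**Lemma 3.6 (Long markers).**

- (a) *If $\mathsf{mark}(A,S)$ holds, then $A=\{a^n\}$ and $S\subseteq\Sigma^{\le n}$ for some $n\ge1$.*
- (b) *$\mathsf{mark}(a^n,\Sigma^{\le n})$ holds for every $n\ge1$.*

*Proof (sketch).* Condition (3) imitates the recursive inclusion $D\subseteq a^*b+aDa$. It implies that no word of $D$ begins with $a^iba^{i+1}$. By (4), no word of $P$ is then longer than a word of $A$, while $A\subseteq P$. ∎

### 3.4 Inclusion and union

Appending long markers turns comparability into equality. For a certificate $\nu$, define

$$\begin{aligned}
\mathsf{sub}_\nu(X,Y,A)&\triangleq \mathsf{cov}_\nu(XAb,\ YAb)\wedge\mathsf{cov}_\nu(XAAab,\ YAAab),\\
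\mathsf{inc}_\nu(X,Y)&\triangleq \exists A,S\ \big(\mathsf{mark}(A,S)\wedge\mathsf{sub}_\nu(Y,S,A)\wedge\mathsf{sub}_\nu(X,Y,A)\big).
\end{aligned}$$

For union we use the identity $(1+mX)(1+mY)=1+m(X+Y)+mXmY$. Define

$$\begin{aligned}
\mathsf{uni}_\nu(X,Y,Z)\triangleq{}&\mathsf{inc}_\nu(X,Z)\wedge\mathsf{inc}_\nu(Y,Z)\wedge{}\\
&\exists A,S,U,V,W\ \big(\mathsf{mark}(A,S)\wedge\mathsf{inc}_\nu(Z,S)\\
&\qquad\wedge U\cdot AbX=AbX\cdot U\ \wedge\ V\cdot AbY=AbY\cdot V\\
&\qquad\wedge W\cdot AbZ=AbZ\cdot W\ \wedge\ \nu(W)\wedge\mathsf{inc}_\nu(W,UV)\big).
\end{aligned}$$

**Lemma 3.7 (Inclusion and union).**

- (a) *For every certificate $\nu$, $\mathsf{inc}_\nu(X,Y)$ implies $X\subseteq Y$, and $\mathsf{uni}_\nu(X,Y,Z)$ implies $Z=X+Y$.*
- (b) *For $\nu=\nu_1$, both converses hold when $X$ and $Y$ contain $\varepsilon$.*
- (c) *If $\nu(W)$ holds for every $W\neq1$ containing $\varepsilon$, both converses hold for all arguments.*

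### 3.5 Removing the restriction on the empty word

The restricted operations in (b) suffice to build a certificate as in (c). Let $\nu_2(W)$ state that there exist $U$, $V$ and $P_c$ (for $c\in\Sigma$) such that

$$U=\bigcup_{c\in\Sigma}P_c,\qquad \mathsf{uni}_1(U,(1+\Sigma)W,V),\qquad \mathsf{inc}_1(1+a,U),\qquad \bigwedge_{c\in\Sigma}\mathsf{inc}_1(P_c(1+c),V).$$

The first condition abbreviates a chain of $|\Sigma|-1$ instances of $\mathsf{uni}_1$. Intuitively, every word of $U$ can be extended by a letter inside $V$. Since $U$ is finite, this process must eventually leave $U$, which is impossible if $W=1$.

**Lemma 3.8 (Last certificate).** *$\nu_2$ is a certificate, and $\nu_2(W)$ holds for every $W\neq1$ containing $\varepsilon$.*

**Theorem 3.9 (Definability of union).** *The relations $X\subseteq Y$ and $Z=X+Y$ are Diophantine in $\mathcal M$.*

*Proof.* By Lemmas 3.7 and 3.8, they are defined by $\mathsf{inc}_2$ and $\mathsf{uni}_2$. ∎

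## 4. Definability of Recursively Enumerable Relations

From now on, formulas may use $\subseteq$ and nonempty finite sums as abbreviations. We first define all r.e. relations on words. We then relate a language to a single word listing its elements. In both steps, an inclusion acts as a universal quantifier restricted to a finite set of unbounded size, as in Cristiá and Rossi [6].

### 4.1 Relations on words

**Lemma 4.1 (Context-free bounds).** *For every context-free language $L\subseteq\Sigma^*$, the relation $X\subseteq L$ is Diophantine.*

A morphism is *uniform* if the images of all letters have the same length.

**Lemma 4.2 (Morphisms).** *If $g:\Sigma^*\to\Sigma^*$ is an injective uniform morphism, then $\{(\{x\},\{g(x)\}):x\in\Sigma^*\}$ is Diophantine. In particular, the set of singletons is Diophantine.*

These two lemmas allow us to describe the computations of a Turing machine.

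**Lemma 4.3 (Relations on words).** *Every r.e. relation on $\Sigma^*$, viewed as a relation on singletons, is Diophantine.*

### 4.2 Relations on languages

**Definition 4.4 (Listings).** Let $n\ge1$ and $m=a^nb$. The pair of words $(a^n,z)$ *lists* $X\in\mathcal M$ if $X\subseteq\Sigma^{\le n}$ and $z=mx_1\cdots mx_r$ for some words with $X=\{x_1,\dots,x_r\}$.

Every $X\in\mathcal M$ is listed by some pair. By Lemma 2.5, a pair lists at most one language.

**Lemma 4.5 (Listings).** *The set of triples $(X,\{a^n\},\{z\})$ such that $(a^n,z)$ lists $X$ is Diophantine.*

**Theorem 4.6 (Characterization).** *Let $|\Sigma|\ge2$. A relation $\rho\subseteq\mathcal M_\Sigma^k$ is Diophantine if and only if it is recursively enumerable.*

*Moreover, there is a language $K\in\mathcal M_\Sigma$, depending only on $\Sigma$, such that every r.e. relation is defined by a formula whose constants are letters and $K$. This formula can be computed from a Turing machine enumerating the relation.*

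*Proof (sketch).* Replace each argument by a listing, and apply Lemma 4.3 to the resulting relation on words. Only finitely many non-singleton constants are used, and markers pack them into one. ∎

**Example 4.7.** The relations $X\neq Y$, $X\cap Y=\emptyset$, "$X$ and $Y$ have the same cardinality" and "$X$ is a code" are decidable. Hence each is defined by equations alone. Likewise, the union of two Diophantine relations of the same arity is Diophantine, although formulas have no disjunction.

## 5. Undecidability and Its Limits

### 5.1 Undecidability

With one more letter, a system can be turned into a single equation. The construction adapts the classical pairing of word equations (see [15]).

**Proposition 5.1 (One equation).** *Let $\diamond\notin\Sigma$. A system $s_1=t_1,\dots,s_r=t_r$ over $\mathcal M_\Sigma$ is solvable if and only if the equation*

$$(s_1{\diamond}\cdots s_r{\diamond})(s_1a\cdots s_ra)=(t_1{\diamond}\cdots t_r{\diamond})(t_1a\cdots t_ra) \tag{5}$$

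*is solvable in $\mathcal M_{\Sigma\cup\{\diamond\}}$.*

**Theorem 5.2 (Undecidability).** *Let $|\Sigma|\ge2$. There is a fixed system $E(X,Y_1,\dots,Y_r)$ such that the set of words $w\in\{a,b\}^*$ for which $E(w,Y_1,\dots,Y_r)$ is solvable in $\mathcal M_\Sigma$ is r.e.-complete. Its constants are letters and one further language. If $|\Sigma|\ge3$, then $E$ can be a single equation.*

*Proof.* Apply Theorem 4.6 to an r.e.-complete subset of $\{a,b\}^*$. If $|\Sigma|\ge3$, choose $\diamond\in\Sigma\setminus\{a,b\}$, carry out the construction over $\Sigma\setminus\{\diamond\}$, and apply Proposition 5.1. ∎

### 5.2 Necessity of the hypotheses

The following elementary observations show that no hypothesis of Theorem 4.6 can be dropped.

**Proposition 5.3 (Limits).**

- (a) *If all constants are words, solvability in $\mathcal M_\Sigma$ is decidable.*
- (b) *Over a one-letter alphabet, the set of singletons is not Diophantine.*
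- (c) *If constants and unknowns may also be empty, solvability in finite languages is decidable.*

Part (c) holds for a degenerate reason: every unknown that is not bounded by the constants can be set to $\emptyset$. One condition $X_0\ne\emptyset$ restores undecidability, because the equation $X_0=X_1\cdots X_r$ then makes $X_1,\dots,X_r$ nonempty.

## 6. Related Work

The closest results about $\mathcal M$ concern finite substitutions. Karhumäki and Lisovik [14] proved that one cannot decide whether two finite substitutions agree on $ab^*c$. Kunc [17] strengthened this by showing that one cannot decide whether given finite languages satisfy $K^nM=L^nM$ for all $n$. These problems ask whether given languages satisfy infinitely many equalities. Theorem 5.2 concerns the existence of a solution to finitely many. Particular equations have also been studied, notably conjugacy [4].

When unknowns may be infinite, language equations are known to be computationally universal [20]. Kunc [16] showed that the largest language commuting with a finite language need not be r.e. Jeż and Okhotin [12] eliminated union from equations over sets of natural numbers, using an encoding in which infinite periodic sets absorb unwanted sums. The idea of absorbing unwanted products, which we use in Lemmas 3.1 and 3.2, is present in both of these works, and [12] is the nearest antecedent of Theorem 3.9. In our setting the absorbing sets must be finite, and union is defined on the languages themselves.

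For finite solutions, Baader and Narendran [1] proved that equations with union and one-sided concatenation by constants are ExpTime-complete. Dose [7] studied constraint problems over finite sets of natural numbers with various operations. Cristiá and Rossi [6] encode restricted universal quantifiers by inclusions between finite sets. Their decision procedure excludes formulas that recursively compare a set with its own image. Recursive inclusions of this kind are what Lemmas 4.1 and 4.5 use. Setting the remaining unknowns to $\emptyset$, as in Proposition 5.3(c), is also how they satisfy their solved forms.

Choffrut and Grigorieff [5] studied the monoid of *all* languages without constants, and proved that the $\Pi_8$ fragment of its first-order theory is undecidable. Baumann, Ganardi, Thinniyam and Zetzsche [2] proved that existential formulas over the subword ordering, with constants and at least three letters, define exactly the r.e. relations. Recently, Gambhir [8] proved that word equations with length constraints are undecidable. Our proofs use none of these results, nor the undecidability of Hilbert's tenth problem.

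## 7. Concluding Remarks

We have shown that passing from words to nonempty finite sets of words turns a decidable class of equations into one that defines every r.e. relation. Two letters and one non-singleton constant are enough.

Our arguments do not settle the following questions.

- Is solvability of a *single* equation undecidable over two letters? Proposition 5.1 needs a third one.
- Can the constant $K$ be replaced by a very small language, such as $1+a$ or $a+b$?
- Does the characterization hold in the submonoid of languages containing $\varepsilon$, when the constants must also belong to it?

## Appendix A. Detailed Proofs

### A.1 Markers and commutation

**Proof of Lemma 2.5.** Every nonempty proper prefix of $m$ ends with $a$, and every nonempty suffix ends with $b$. So distinct occurrences of $m$ in a word never overlap. An occurrence other than the displayed ones would therefore lie inside some $x_i$. ∎

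**Proof of Lemma 2.6.** We first prove a general claim. Suppose $\Gamma$ freely generates a submonoid of $\Sigma^*$, and that $\emptyset\ne E\subseteq\Gamma$, $W\subseteq\Gamma^*$ and $WE=EW$. Then $W$ is a union of powers of $E$.

Indeed, let $W_d=W\cap\Gamma^d$. Comparing products of $d+1$ generators gives $W_dE=EW_d$, and hence $W_dE^d=E^dW_d$. If $W_d\neq\emptyset$, comparing the first $d$ generators on both sides gives $W_d=E^d$.

Parts (a) and (b) follow with $\Gamma=\Sigma$.

For (c), let $\Gamma=\{mx: m\text{ is not a factor of }x\}$, so that $mX\subseteq\Gamma$. Cutting a word before each occurrence of $m$ shows that $\Gamma^*=1+m\Sigma^*$. By Lemma 2.5, $\Gamma$ generates this monoid freely. Let $w\in W$. The commutation equation shows that $wm$ begins with $m$. Since occurrences of $m$ do not overlap, either $w=\varepsilon$ or $w$ begins with $m$. Thus $W\subseteq\Gamma^*$, and the claim applies. ∎

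### A.2 Definability of union (Theorem 3.9)

**Proof of Lemma 3.1.** Suppose $\mathsf{eps}(X)$ holds, and let $x=\min X$ and $q=\min Q$. By (1), $qxcq=qcxq$ for $c\in\{a,b\}$. Hence $x\in a^*\cap b^*$, so $x=\varepsilon$.

Conversely, suppose $\varepsilon\in X\subseteq\Sigma^{\le n}$, and take $Q=\Sigma^{\le n}$. Put

$$T=\Sigma^{\le n+2},\qquad T_c=c+\Sigma^2+\dots+\Sigma^{n+2}.$$

Then $QF=FQ=T$ and $QF_c=F_cQ=T_c$. We must show that $TXT_c=T_cXT$, and we compare the two sides by length.

- On each side, the only word of length less than $2$ is $c$.
- Since $\varepsilon\in X$, both sides contain all words of lengths $2,\dots,2n+4$.
- Both sides are contained in $TXT$. Suppose $uxv$ has length greater than $2n+4$, where $u,v\in T$ and $x\in X$. Then $|u|,|v|\ge2$, so $u,v\in T_c$, and the word belongs to both sides. ∎

**Proof of Lemma 3.2.** (a) Since $\varepsilon\in Q$, we have $GR\subseteq QGR=RH\subseteq R\Sigma^*$.

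(b) Choose $n$ with $G\subseteq\Sigma^{\le n}$, and take $Q=1+R\Sigma^{\le n}$. Every nonempty word of $G$ lies in $R\Sigma^{\le n}$, which is contained in $R\Sigma^{\le n}G$ because $\varepsilon\in G$. Hence

$$QG=G+R\Sigma^{\le n}G=1+R\Sigma^{\le n}G.$$

So $QGR=RH$ for $H=1+\Sigma^{\le n}GR$. ∎

**Proof of Lemma 3.4.** (a) Since $W\ne1$, it contains a nonempty word $w$. By Lemma 3.2(a), $WR'\subseteq R'\Sigma^*$. By induction, $W^jR'\subseteq R'\Sigma^*$ for all $j$.

Let $r\in R$, and choose $j$ with $R\subseteq\Sigma^{\le j}$. Since $RW^j=W^jR$, we can write $rw^j=vr_1$ with $v\in W^j$ and $r_1\in R$. As $|r_1|\le j\le|w^j|$, the word $r$ is a prefix of $v$. Take any $r'\in R'$. Then $vr'$ has a prefix in $R'$, and it also has the prefix $r$. These two prefixes are comparable.

(b) Take $W=1+R$ and apply Lemma 3.2(b). ∎

**Proof of Lemma 3.5.** If $\nu_0(1)$ held, Lemma 3.2(a) would give $b^6aa\in a\Sigma^*$, which is false. If $b^6\in W$, then $1+b^6a\subseteq1+Wa\Sigma^*$, so $\nu_0(W)$ holds by Lemma 3.2(b).

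Suppose $\nu_1(1)$ holds with witness $P$. Then $P\subseteq a^*$. Let $a^n$ be its longest word. The word $a^{n+1}b^6$ belongs to $(1+a)Pb^6$ and is comparable with no word of $Pb$. This contradicts Lemma 3.4(a).

Finally, let $W$ contain $\varepsilon$ and $a^nb^j$, with $n\ge1$ and $j\le5$. Take $P=\{a^i:i<n\}$. Then $(1+a)Pb^6=\{a^ib^6:i\le n\}$, which contains $b^6$. For $i<n$, the word $a^ib^6$ has the prefix $a^ib\in PWb$. The word $a^nb^6$ has the prefix $a^nb^{j+1}\in PWb$. So Lemma 3.4(b) applies. ∎

**Proof of Lemma 3.6.** (a) We use the following observation.

> (∗) If $\beta$ ends with $a$, has no factor $bb$, and is comparable with $zbb$, then $\beta$ is a prefix of $z$.

Indeed, $zbb$ cannot be a prefix of $\beta$. So $\beta$ is a prefix of $zbb$, and it cannot end at either of the last two positions.

By (2) and Lemma 2.6, we have $A,P\subseteq a^*$ and $\varepsilon\notin A$, and $S$ is a union of powers of $\Sigma$. Let $\beta_i=a^iba^{i+1}$ for $i\ge0$. We claim that no word of $D$ has a prefix $\beta_i$.

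Suppose otherwise, and choose $d\in D$ with a prefix $\beta_i$, where $i$ is least. By the covering in (3), $db^4$ is comparable with $a^pwbb$ for some $p\ge0$ and $w\in W$. By (∗), $\beta_i$ is a prefix of $a^pw$. Therefore $p\le i$, and $w$ begins with $a^kba^{i+1}$, where $k=i-p$.

By the equation in (3), $w$ is comparable with $ad'abb$ for some $d'\in D$. By (∗) again, $a^kba^{i+1}$ is a prefix of $ad'a$. Thus $k\ge1$, and $d'$ begins with $a^{k-1}ba^i$. Since $k\le i$, the word $d'$ has the prefix $\beta_{k-1}$. This contradicts the choice of $i$ and proves the claim.

Now let $a^k\in A$ and $a^j\in P$. By the first covering in (4), $a^kba^jbb$ is comparable with $dbb$ for some $d\in D$. If $j>k$, then (∗) makes $\beta_k$ a prefix of $d$. So $j\le k$.

If $c$ and $c'$ are letters other than $a$, then $a^ic$ and $a^jc'$ are comparable only when $i=j$. The second covering in (4) therefore gives $A\subseteq P$. Hence $A=\{a^n\}$, where $a^n$ is the longest word of $P$, and $n\ge1$. Finally, if $\Sigma^i\subseteq S$, the third covering applied to $a^ib$ gives $a^i\in P$. So $i\le n$.

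(b) Take

$$A'=a^{n-1},\qquad P=\{a^i:i\le n\},\qquad D=\{a^iba^j:0\le j\le i\le n\},\qquad W=1+aDabb.$$

The equations in (2) and (3) hold. The first arguments of the four coverings contain $ab^5$, $a^nb^3$, $a^nb$ and $ab$, respectively. By Lemmas 3.4(b) and 3.5, it remains to check the following inclusions.

- $Db^4\subseteq PWbb\,\Sigma^*$. If $d=a^ib$, then $db^4$ begins with $a^ibb$. Every other $d\in D$ is $ad'a$ with $d'\in D$, and then $db^4\in Wbb$.
- $AbPbb\subseteq Dbb$ and $Ab\subseteq Pb$. Both are immediate.
- $Sb\subseteq P\Sigma'\Sigma^*$. In a word of $Sb$, at most $n$ letters precede the first letter other than $a$. ∎

**Proof of Lemma 3.7.** (a) We first show that if $Y\subseteq\Sigma^{\le n}$ and $\mathsf{sub}_\nu(X,Y,a^n)$ holds, then $X\subseteq Y$.

Let $x\in X$. By Lemma 3.4(a), there are $y,y'\in Y$ such that $xa^nb$ is comparable with $ya^nb$, and $xa^{2n+1}b$ is comparable with $y'a^{2n+1}b$. Put $p=|y|+n+1$, so that $n<p\le2n+1$. The $p$-th letter of $ya^nb$ is $b$, and that of $y'a^{2n+1}b$ is $a$. We exclude three cases.

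- If $|x|\ge p$, the $p$-th letter of $x$ would be both $b$ and $a$.
- If $|y|<|x|<p$, then $|x|<p\le|x|+n$. So the $p$-th letter of $xa^nb$ is $a$, whereas that of $ya^nb$ is $b$.
- If $|x|<|y|$, put $q=|x|+n+1$. Then $|y|<q\le|y|+n$. So the $q$-th letter of $ya^nb$ is $a$, whereas that of $xa^nb$ is $b$.

Hence $|x|=|y|$, and comparability gives $x=y\in Y$.

Suppose $\mathsf{inc}_\nu(X,Y)$ holds. By Lemma 3.6, $A=a^n$ and $S\subseteq\Sigma^{\le n}$. Applying the statement just proved twice gives $Y\subseteq S$ and then $X\subseteq Y$.

Suppose $\mathsf{uni}_\nu(X,Y,Z)$ holds. Then $X+Y\subseteq Z\subseteq\Sigma^{\le n}$, where $A=a^n$. Put $m=a^nb$. By Lemma 2.6(c), the languages $U,V,W$ are unions of powers of $mX,mY,mZ$, respectively. Since $W\ne1$, it contains $(mZ)^i$ for some $i\ge1$. For each $z\in Z$ we get

$$(mz)^i\in W\subseteq UV\subseteq(mX)^*(mY)^*.$$

By Lemma 2.5, $z\in X+Y$.

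(b), (c) Suppose $X\subseteq Y$. Choose $n\ge1$ with $Y\subseteq\Sigma^{\le n}$, and take $A=a^n$ and $S=\Sigma^{\le n}$. In each of the four instances of $\mathsf{cov}_\nu$, the first argument $R$ is contained in the second. Moreover, $R$ is $Xa^kb$ or $Ya^kb$ for some $k\ge1$. By Lemma 3.4(b), it suffices that $\nu(1+R)$ holds. In case (c) this is the hypothesis. In case (b) it follows from Lemma 3.5, since $a^kb\in R$.

Suppose $Z=X+Y$. Choose $n\ge1$ with $Z\subseteq\Sigma^{\le n}$, put $m=a^nb$, and take

$$A=a^n,\quad S=\Sigma^{\le n},\quad U=1+mX,\quad V=1+mY,\quad W=1+mZ.$$

The commutation equations hold, and $W\subseteq UV$. In case (c), $\nu(W)$ holds by hypothesis. In case (b), it holds because $m\in W$, and all the arguments of $\mathsf{inc}_\nu$ contain $\varepsilon$. In both cases the previous paragraph gives every required instance of $\mathsf{inc}_\nu$. ∎

**Proof of Lemma 3.8.** Suppose $\nu_2(1)$ holds. By Lemma 3.7(a), all the stated unions and inclusions are true. So $V=U+1+\Sigma$ and $a\in U$. Let $u$ be a longest word of $U$. Then $|u|\ge1$, and $u\in P_c$ for some $c$. Hence $uc\in V$. But $uc$ is too long to belong to $U$ or to $1+\Sigma$, a contradiction.

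Now let $W$ contain $\varepsilon$ and a nonempty word $w$. Take

$$P_c=1+\{u: uc\text{ is a prefix of }aw\},\qquad U=\bigcup_cP_c,\qquad V=U+(1+\Sigma)W.$$

Then $U$ is the set of proper prefixes of $aw$, so $1+a\subseteq U$. The language $V$ contains all letters and all prefixes of $aw$, so $P_c(1+c)\subseteq V$. All languages involved contain $\varepsilon$, and Lemma 3.7(b) applies. ∎

### A.3 The characterization (Theorem 4.6)

We use two classical facts, both of which hold effectively.

- **Greibach normal form** [9]. Every nonempty context-free language without $\varepsilon$ has a grammar in which each nonterminal generates some word, and each rule has the form $B\to cB_1\cdots B_r$. Here $c$ is a letter, $r\ge0$, and the $B_i$ are nonterminals.
- **Valid computations** ([10]; see [11, Section 8.6]). For every Turing machine there are context-free languages $L_1,L_2$ over an alphabet $\Delta$, which contains the input alphabet and two further symbols $q_0$ and $\#$, with the following property. An input $x$ is accepted if and only if some word of $L_1\cap L_2$ begins with $q_0x\#$.

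**Proof of Lemma 4.1.** For $L=\emptyset$ use the equation $a=b$, and for $L=\{\varepsilon\}$ use $X=1$. Otherwise, take a grammar in Greibach normal form for $L\setminus\{\varepsilon\}$, with start symbol $B_0$. For each nonterminal $B$, introduce an unknown $X_B$ and the condition

$$X_B\subseteq\bigcup_{B\to cB_1\cdots B_r}cX_{B_1}\cdots X_{B_r}.$$

Add $X\subseteq 1+X_{B_0}$ if $\varepsilon\in L$, and $X\subseteq X_{B_0}$ otherwise.

In any solution, induction on length shows that $B$ generates every word of $X_B$. So $X\subseteq L$.

Conversely, let $X\subseteq L$. Choose $n$ so that $X\subseteq\Sigma^{\le n}$ and every nonterminal generates a word of length at most $n$. Let $X_B$ be the set of words of length at most $n$ generated by $B$. These sets are nonempty and finite, and they satisfy all the conditions. ∎

**Proof of Lemma 4.2.** Write $w^{\mathrm{rev}}$ for the reversal of $w$. For $c\in\{a,b\}$, let

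$$L_c=\{u\,c\,g(u)^{\mathrm{rev}}:u\in\Sigma^*\}.$$

This language is generated by the rules $B\to c$ and $B\to d\,B\,g(d)^{\mathrm{rev}}$ for $d\in\Sigma$. By Lemma 4.1, the following condition is Diophantine:

$$\mathsf{mir}_g(X,Y)\triangleq XaY\subseteq L_a\ \wedge\ XbY\subseteq L_b.$$

It holds when $X=\{x\}$ and $Y=\{g(x)^{\mathrm{rev}}\}$.

Conversely, suppose it holds, and let $x\in X$ and $y\in Y$. Write $xay=u\,a\,g(u)^{\mathrm{rev}}$ and $xby=v\,b\,g(v)^{\mathrm{rev}}$. These words have the same length, so $|u|=|v|$ by uniformity. They therefore differ at position $|u|+1$. But they differ only at position $|x|+1$. Hence $u=x$ and $y=g(x)^{\mathrm{rev}}$. This holds for all $x\in X$ and $y\in Y$, and $g$ is injective, so $X$ and $Y$ are singletons.

The required formula is $\exists Z\,(\mathsf{mir}_g(X,Z)\wedge\mathsf{mir}_{\mathrm{id}}(Z,Y))$. ∎

**Proof of Lemma 4.3.** Let $\rho\subseteq(\Sigma^*)^k$ be r.e., and let $\dagger$ be a new symbol. Take a Turing machine accepting

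$$\{x_1{\dagger}x_2{\dagger}\cdots{\dagger}x_k:(x_1,\dots,x_k)\in\rho\},$$

and let $\Delta,L_1,L_2$ describe its valid computations. Since $|\Sigma|\ge2$, there is an injective uniform morphism $h:\Delta^*\to\Sigma^*$. The languages $h(L_1)$ and $h(L_2)$ are context-free.

By Lemmas 4.1 and 4.2, a formula can state that there exist $Y_1,\dots,Y_k,V$ with the following two properties. Each $X_i$ is a singleton $\{x_i\}$ with $Y_i=\{h(x_i)\}$, and

$$h(q_0)\,Y_1\,h(\dagger)\,Y_2\cdots h(\dagger)\,Y_k\,h(\#)\,V\subseteq h(L_j)\qquad(j=1,2).$$

Since $h$ is injective, $h(L_1)\cap h(L_2)=h(L_1\cap L_2)$. Since it is also uniform, $h(u)$ is a prefix of $h(v)$ exactly when $u$ is a prefix of $v$. So $V$ exists if and only if some word of $L_1\cap L_2$ begins with $q_0x_1{\dagger}\cdots{\dagger}x_k\#$. This means that $(x_1,\dots,x_k)\in\rho$. ∎

**Proof of Lemma 4.5.** Let $\mathsf{fac}(Y,T)$ state that there exist $U$ and $P_c,Q_c$ (for $c\in\Sigma$) with

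$$U=T+\bigcup_c(P_c+Q_c),\qquad Y\subseteq U,\qquad cP_c+Q_cc\subseteq U\quad(c\in\Sigma).$$

If $\mathsf{fac}(Y,\{t\})$ holds, then every word of $U$, and hence of $Y$, is a factor of $t$. Otherwise, a longest non-factor in $U$ would lie in some $P_c$ or $Q_c$, and would extend to a longer non-factor in $U$.

Conversely, suppose $t$ contains every letter and $Y$ consists of factors of $t$. Let $U$ be the set of all factors of $t$, and put $P_c=\{u:cu\in U\}$ and $Q_c=\{u:uc\in U\}$. These sets contain $\varepsilon$, so they are nonempty. Every factor other than $t$ extends on one side, so $\mathsf{fac}(Y,\{t\})$ holds.

Let $\sigma$ be a word that begins with $b$ and contains each letter exactly once. No marker is a factor of $\sigma$. Define $\mathsf{list}(X,A,Z)$ to state that $Z$ is a singleton and that there exist $S,W$ with

$$\mathsf{mark}(A,S),\quad X\subseteq S,\quad W\cdot AbX=AbX\cdot W,\quad Z\subseteq W,\quad \mathsf{fac}(AbXAb,\ ZAb\sigma).$$

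Suppose this holds. Then $A=a^n$ for some $n\ge1$, $X\subseteq\Sigma^{\le n}$, and $Z=\{z\}$. Put $m=a^nb$. By Lemma 2.6(c), $z=mx_1\cdots mx_r$ with all $x_i\in X$. By Lemma 2.5, the word $zm\sigma$ has exactly $r+1$ occurrences of $m$. For each $x\in X$, the word $mxm$ is a factor of $zm\sigma$. Since $m$ is not a factor of $x$, these two copies of $m$ are consecutive occurrences, so $x=x_i$ for some $i$. Thus $(a^n,z)$ lists $X$.

Conversely, if $(a^n,mx_1\cdots mx_r)$ lists $X$, take $S=\Sigma^{\le n}$ and $W=(mX)^r$. Every word of $mXm$ is a factor of $zm\sigma$, which contains every letter. So all the conditions hold. ∎

**Proof of Theorem 4.6.** Equality of two products of given finite languages is decidable, so every Diophantine relation is r.e.

Conversely, let $\rho\subseteq\mathcal M^k$ be r.e. Let $\rho'$ consist of the tuples of words $(u_1,z_1,\dots,u_k,z_k)$ for which there is $(X_1,\dots,X_k)\in\rho$ with each $(u_i,z_i)$ listing $X_i$. This relation is r.e., so by Lemma 4.3 it is defined by a formula $\psi$. Every language has a listing, and a listing determines its language. Hence $\rho$ is defined by

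$$\exists A_1,Z_1,\dots,A_k,Z_k\ \Big(\psi(A_1,Z_1,\dots,A_k,Z_k)\wedge\bigwedge_{i=1}^k\mathsf{list}(X_i,A_i,Z_i)\Big).$$

Every step of the construction is effective.

It remains to reduce the constants. Words are products of letters. The other constants are those occurring in $\mathsf{inc}_2$ and $\mathsf{uni}_2$, say $K_1,\dots,K_s$, and they depend only on $\Sigma$. Choose $n\ge1$ with all $K_i\subseteq\Sigma^{\le n}$, and put

$$m=a^nb,\qquad K=mK_1\cdots mK_s.$$

We claim that $mX_1\cdots mX_s=K$ has the unique solution $X_i=K_i$. By Lemma 2.5, every word of $K$ has exactly $s$ occurrences of $m$. So it can be written as $mx_1\cdots mx_s$ in only one way, even with arbitrary words $x_i$. In any solution, both $X_i$ and $K_i$ are therefore the set of $i$-th components of the words of $K$.

Adding this equation, we can replace each constant $K_i$ by an existentially quantified unknown. ∎

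### A.4 One equation (Proposition 5.1)

Every solution of the system solves (5).

Conversely, take a solution of (5). Consider the map that keeps, in each language, only the words with the fewest occurrences of $\diamond$. It is an endomorphism of $\mathcal M_{\Sigma\cup\{\diamond\}}$, and it fixes every constant of (5). After applying it, we may assume that all words in the value of any given term have the same number of occurrences of $\diamond$.

Let $S_i,T_i$ be the values of $s_i,t_i$, and put $u_i=\min S_i$ and $v_i=\min T_i$. Apply (1) to (5). On each side the two bracketed words have the same length, so

$$u_1{\diamond}\cdots u_r{\diamond}=v_1{\diamond}\cdots v_r{\diamond},\qquad u_1a\cdots u_ra=v_1a\cdots v_ra.$$

The word in the first equality differs from the word in the second exactly at the displayed separators. These positions are therefore the same for the $u_i$ as for the $v_i$, and so $u_i=v_i$ for all $i$. Hence all words of $S_i$ and $T_i$ have the same number $d_i$ of occurrences of $\diamond$.

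In any word of either side of (5), the $i$-th displayed $\diamond$ is thus occurrence number $d_1+\dots+d_i+i$ of that letter. Cut every word of the common product at these occurrences. The set of $i$-th pieces is $S_i$ by the left side and $T_i$ by the right side. So $S_i=T_i$.

Finally, erasing $\diamond$ is a morphism onto $\mathcal M_\Sigma$ that fixes the constants of the system. It gives a solution of the system in $\mathcal M_\Sigma$. ∎

### A.5 Limits (Proposition 5.3)

(a) By (1), applying $\min$ turns a solution in $\mathcal M$ into a solution in words. Conversely, a solution in words is a solution in singletons. Solvability of finite systems of word equations is decidable [18].

(b) Suppose a formula defines the singletons $X$ over $\{a\}$. For each $n$, choose a solution of its system with $X=a^n$, and record the vector of maximum word lengths of all unknowns. By Dickson's lemma, two of these vectors satisfy $v\le v'$ componentwise. Put $\delta=v'-v$. The two values of $X$ differ, so $\delta_X>0$.

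Maximum length is additive under products. So in every equation, the sum of $\delta_Y$ over the occurrences of unknowns $Y$ is the same on both sides. In the first solution, multiply the value of each unknown $Y$ by $(1+a)^{\delta_Y}$. Since the monoid is commutative, the result is again a solution. Its value of $X$ is not a singleton, a contradiction.

(c) We compute a set $B$ of unknowns, starting from $B=\emptyset$. Call a side of an equation *live* if its constants are nonempty and its unknowns all belong to $B$. Whenever a side is live, add the unknowns of the opposite side to $B$. Repeat until nothing changes.

By induction, every unknown in $B$ is nonempty in every solution, and the lengths of its words have a computable bound. Indeed, a live side is nonempty and has such a bound. Every factor of the opposite side is then nonempty and obeys the same bound.

Given a solution, replace the value of every unknown outside $B$ by $\emptyset$. An equation with a live side contains only unknowns of $B$, so it is unaffected. In every other equation both sides become empty. It therefore suffices to test the finitely many assignments that respect the bounds on $B$ and are empty elsewhere. ∎
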